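\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etamid}{\hat\eta^{\mathrm{mid}}}
\newcommand{\etaproj}{\hat\eta^{\mathrm{proj}}}
\DeclareMathOperator{\Log}{\overline{log}}

\title{A short proof, with a correction, of the simple regret bound for classification under non-stationary label-shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reeve (2024) gave a high-probability bound on the excess error, at a single test-time, of an adaptive classifier for drifting label probabilities. We give a short proof of this bound whose only probabilistic inputs are Hoeffding's inequality and Doob's maximal inequality. The statement needs one correction: a four-point example shows that it can fail when distances are tied and the two labelled samples have very different sizes. If one midpoint in the classifier is projected onto an interval that the procedure already computes, the bound holds under exactly the original hypotheses. We also prove it for the unaltered classifier whenever there are no ties, and whenever the sample sizes are comparable.
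\end{abstract}

\section{Introduction}

A classifier is often used on a population other than the one which supplied its training data. Under label-shift, the two populations share their class-conditional distributions and differ in their class proportions. The new proportions can then be learnt from unlabelled covariates \citep{saerens,lipton}, and the minimax rates for non-parametric classification are known \citep{maity}.

When the proportions drift, the learner must also decide how much of the past to trust. \citet{wu}, \citet{bai} and \citet{baby} use online learning to control the regret accumulated over many rounds, and \citet{mazzetto} select a window adaptively for general drifting distributions. The closest work to ours is \citet{reeveA}. Its main result, Theorem 1, bounds the regret at one prescribed time for a classifier which adapts to unknown smoothness in both space and time. The argument there, which is the only one we know of, passes through eighteen lemmas and a local Dvoretzky--Kiefer--Wolfowitz--Massart inequality from a companion paper \citep{reeveB}.

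This paper makes three contributions.
\begin{itemize}
\item We give a short, self-contained proof of the bound, with the same logarithmic factors and the same dependence on the distributional parameters (Theorem \ref{thm:main}). A union bound and one use of Cauchy--Schwarz replace the local inequality and the saddle-point argument behind it (Lemma \ref{lem:cover}). A finite-difference identity replaces the Legendre polynomials, the Markov brothers' inequality and the eigenvalue estimates (Lemma \ref{lem:weights}). A single inequality for ratios serves both estimators (Lemma \ref{lem:ratio}).
\item We show that the theorem is false in its printed generality (Theorem \ref{thm:counter}). One projection restores it with no additional assumption.
\item We prove the bound for the classifier exactly as printed under either of two conditions: no ties between distances, or comparable sample sizes. This takes one further lemma (Lemma \ref{lem:mid}).
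\end{itemize}

Several ingredients are borrowed. The estimators, the plug-in reduction and the two-case analysis of the selected radius are from \citet{reeveA}, and the martingale in Lemma \ref{lem:cover} is from \citet{reeveB}. Related concentration bounds appear in \citet{bartl} and \citet{blanchard}, and geometric grids of martingales are a standard device \citep{howard}. Both selection rules are forms of Lepski's method \citep{lepski,gn}, in which it is common to return a point of an intersection of confidence sets \citep[e.g.][Section 5.2]{lecue}. Finite differences are a classical source of higher-order kernels \citep{klp}.

We begin by recalling the model.

\section{Statistical setting}

Let $\mu_0,\mu_1$ be Borel probability measures on a metric space $(\X,\rho)$. For $y\in\{0,1\}$ we observe $X^y_0,\ldots,X^y_{2n_y-1}$ with law $\mu_y$. We also observe the covariates $X_0,\ldots,X_{t-1}$ from a sequence of pairs $(X_\ell,Y_\ell)$ in $\X\times\{0,1\}$. The labelled points and the pairs are mutually independent. The test error $R_t(\varphi)$ of a classifier $\varphi$ is the probability, given the data, that $\varphi(X_t)\neq Y_t$. Write
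\[
\pi_\ell:=\Prob(Y_\ell=1),\qquad \mu:=\frac{\mu_0+\mu_1}{2},\qquad \eta:=\frac12\frac{d\mu_1}{d\mu},\qquad \bar\eta(A):=\frac{\mu_1(A)}{2\mu(A)},
\]
and let $\tau:=\sup_A|\mu_1(A)-\mu_0(A)|$. The closed and open balls of radius $r$ about $x$ are $B_r(x)$ and $B_r^\circ(x)$. Fix $\bar\beta\in\mathbb N$. The following four assumptions are those of \citet{reeveA}.

\begin{assumption}[Label-shift]\label{as:shift}
For all $\ell$ and $y$, the law of $X_\ell$ given $Y_\ell=y$ is $\mu_y$.
\end{assumption}

\begin{assumption}[Temporal smoothness]\label{as:time}
There are $m\in\{1,\ldots,t\}$, $\beta\in[0,\bar\beta]$, $H\geq0$ and $g:[0,1]\to\mathbb R$ with $\pi_{t-i}=g(i/m)$ for $0\le i\le m$. Here $g$ has $p:=(\lceil\beta\rceil-1)\vee0$ derivatives and $|g^{(p)}(u)-g^{(p)}(v)|\le H|u-v|^{\beta-p}$ for $u\neq v$.
\end{assumption}

\begin{assumption}[Spatial smoothness]\label{as:space}
There are $\gamma\in(0,1]$ and $L\ge0$ such that $|\eta(x)-\bar\eta(B_r(x))|\le L\,\mu(B^\circ_r(x))^\gamma$ whenever $r>0$ and $\mu(B_r(x))>0$.
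\end{assumption}

\begin{assumption}[Margin]\label{as:margin}
There is a non-decreasing $G:(0,\infty)\to(0,1]$ with $G(1)=1$ such that $\mu(0<|\eta+\pi_t-1|<\zeta)\le G(\zeta)/\zeta$ for all $\zeta\in(0,1]$.\footnote{The sign of $\pi_t$ is misprinted in the original assumption. This is the form used in the original proof.}
\end{assumption}

The Bayes classifier is $\varphi^*_t:=\one\{\eta+\pi_t>1\}$, by the following standard identity.

\begin{lemma}\label{lem:excess}
Every classifier $\varphi$ satisfies $R_t(\varphi)-R_t(\varphi_t^*)=2\int_{\{\varphi\ne\varphi^*_t\}}|\eta+\pi_t-1|\,d\mu$.
\end{lemma}
\begin{proof}
We have $R_t(\varphi)=\pi_t\int(1-\varphi)\,d\mu_1+(1-\pi_t)\int\varphi\,d\mu_0=\pi_t-2\int\varphi\,(\eta+\pi_t-1)\,d\mu$. Subtract the same expression for $\varphi_t^*$.
\end{proof}

Finally, let $[z]_0^1:=(z\vee0)\wedge1$, $\sigma^2(q):=q(1-q)$ and $\Log z:=1\vee\log z$. Given $\delta\in(0,1)$, put
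\[
\eps(k):=\frac{\Log(\Log(k)/\delta)}{k},\qquad \lambda(k):=\frac{\Log(k/\delta)}{k}.
\]
Then $1/k\le\eps(k)\le\lambda(k)$, and both functions are non-increasing when $\delta\le1/e$. We abbreviate $n:=n_0\wedge n_1$, $\eps:=\eps(n)$ and $\eps_y:=\eps(n_y)$.

\section{Methodology}

The classifier has the plug-in form $\hat\varphi:=\one\{\hat\eta+\hat\pi>1\}$. Apart from the estimator $\etaproj$ below, this section restates the construction in \citet[Section 3]{reeveA}.

\subsection{The transformed density ratio}

Let $\hat\mu_y$ be the empirical measure of $X^y_0,\ldots,X^y_{n_y-1}$. We call these $n_0+n_1$ observations the \emph{sample points}. For $q\in[0,1]$ define
\[
\psi_y(q):=\sqrt{\eps_y\sigma^2(q)+\eps_y^2},\qquad
\omega_y(q):=\frac{8\{\psi_y(q)+(1-2q)\eps_y\}}{3(1+2\eps_y)}\vee\frac1{n_y}.
\]
For a ball $B$, the confidence limits for $\mu_y(B)$ are
\[
l_y(B):=\hat\mu_y(B)-\omega_y(1-\hat\mu_y(B)),\qquad u_y(B):=\hat\mu_y(B)+\omega_y(\hat\mu_y(B)).
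\]
Suppressing the argument $B$, the limits for $\bar\eta(B)$ are
\[
\eta^-:=\Bigl[\frac{l_1}{u_0+l_1}\Bigr]_0^1,\qquad \eta^+:=\Bigl[\frac{u_1}{l_0+u_1}\Bigr]_0^1,
\]
with $\eta^-:=0$ or $\eta^+:=1$ when the corresponding denominator is not positive. Let
\[
c:=(\eta^-+\eta^+)/2,\qquad w:=\eta^+-\eta^-,\qquad I:=[c-w,\,c+w].
\]

Fix $x\in\X$, write $B_r:=B_r(x)$, and let $\mathcal R$ be the set of distances from $x$ to the sample points. Let $\hat r$ be the largest element of $\mathcal R$ for which the interval
\[
K:=\bigcap_{r\in\mathcal R,\ r\le\hat r}I(B_r)
\]
is non-empty. We consider two estimates $\hat\eta(x)$ of $\eta(x)$:
\[
\etamid(x):=c(B_{\hat r}),\qquad \etaproj(x):=\text{the point of $K$ nearest to }c(B_{\hat r}).
\]
The first is Reeve's and the second is our correction.

\subsection{The label probability}

For $1\le k\le t$, let $v^k\in\mathbb R^k$ be the vector of least Euclidean norm such that
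\begin{equation}\label{eq:reproduce}
\sum_{i=1}^kv^k_iP(i)=P(0)\quad\text{for all polynomials $P$ of degree less than }\bar\beta\wedge k.
\end{equation}
These are Reeve's weights. Indeed, in any polynomial basis \eqref{eq:reproduce} reads $U^\top v=U_0$, where $U$ is the design matrix and $U_0$ lists the values of the basis at $0$. The least-norm solution is $U(U^\top U)^{-1}U_0$, which in the Legendre basis is the original definition.

Given a measurable $f:\X\to[0,1]$, set
\[
S_k:=\sum_{i=1}^kv_i^kf(X_{t-i}),\qquad s_k:=\|v^k\|_2\sqrt{2\log(\pi^2k^2/\delta)},\qquad k_0:=8\bar\beta^2(\bar\beta+1)^2.
\]
Let $\hat k$ be the largest $k\in\{k_0,\ldots,t\}$ such that $|S_k-S_j|\le2(s_k+s_j)$ for all $k_0\le j<k$, with $\hat k:=t$ if $t<k_0$. Writing $\tilde\mu_y(f)$ for the mean of $f$ over $X^y_{n_y},\ldots,X^y_{2n_y-1}$, define
\[
\hat\pi(f):=\Bigl[\frac{S_{\hat k}-\tilde\mu_0(f)}{\tilde\mu_1(f)-\tilde\mu_0(f)}\Bigr]_0^1,
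\]
with $\hat\pi(f):=1/2$ if the denominator vanishes. The classifier uses $\hat\pi:=\hat\pi(\hat f)$, where $\hat f:=\one\{\hat\eta\ge1/2\}$.

\section{The bound on the simple regret}

Define the spatial, temporal and overall rates by
\[
a:=\sqrt\eps\vee(L\eps^\gamma)^{\frac1{2\gamma+1}},\qquad
b:=\sqrt{\lambda(m)}\vee\bigl(\tau H\lambda(m)^\beta\bigr)^{\frac1{2\beta+1}},\qquad
\Delta:=a\vee\frac{\sqrt{\lambda(n)}}{\tau}\vee\frac b\tau .
\]
Since $\sqrt\eps\le\sqrt{\lambda(n)}/\tau$, the quantity $\Delta$ is exactly the maximum of the labelled and unlabelled rates in \citet[Theorem 1]{reeveA}, including when $\beta=0$.

\begin{theorem}\label{thm:main}
There is a constant $C\ge1$, depending only on $\bar\beta$, with the following property. Let Assumptions \ref{as:shift}--\ref{as:margin} hold, let $\delta\in(0,\tau/C)$, and suppose that $L\eps^\gamma\le(\tau/C)^{2\gamma+1}$. Then
\begin{equation}\label{eq:main}
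\Prob\bigl\{R_t(\hat\varphi)-R_t(\varphi_t^*)\le2G(C\Delta)+C\delta\bigr\}\ge1-\delta
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $\hat\eta=\etaproj$;
\item[(ii)] $\hat\eta=\etamid$ and every sphere $\{x':\rho(x,x')=r\}$, $r\geq 0$, is $\mu$-null;
\item[(iii)] $\hat\eta=\etamid$ and $(n_0\vee n_1)/n\le1\vee a^{-1}$.
\end{itemize}
\end{theorem}

Case (ii) includes all distributions with Lebesgue densities on Euclidean space. Case (iii) includes $n_0=n_1$. As \eqref{eq:main} involves the sample sizes only through $n$, the unaltered classifier therefore always attains the bound once the surplus of the larger sample is discarded. Case (iii) also covers any ratio $(n_0\vee n_1)/n\le M$ if $C$ is replaced by $C\vee M$, because the bound is trivial when $Ma>1$.

The original statement asserts \eqref{eq:main} for $\etamid$ with neither proviso, and this is not true.

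\begin{theorem}\label{thm:counter}
For every $\bar\beta$ and $C$ there is an instance on four points of the real line which satisfies Assumptions \ref{as:shift}--\ref{as:margin}, $\delta<\tau/C$ and $L\eps^\gamma\le(\tau/C)^{2\gamma+1}$, and for which \eqref{eq:main} fails with $\hat\eta=\etamid$.
\end{theorem}

The step at fault is in the proof of the pointwise bound in \citet[Section 8]{reeveA}. There $\hat r$ is identified with the smaller of two radii whose intervals are disjoint, whereas it can lie strictly between them. We give the example in Appendix \ref{app:counter}. It plays no part in the proof of Theorem \ref{thm:main}.

\section{The structure of the proof}

From now on $\delta$ is smaller than a suitable absolute constant, as we may arrange by enlarging $C$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants depending at most on $\bar\beta$. We do not optimise this dependence: ours is exponential, while that in the original argument is polynomial. As in the original, we take joint measurability of $\hat\eta$ in $x$ and the data for granted; it is automatic when $\X$ is separable.

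Theorem \ref{thm:main} follows from one proposition about each estimator.

\begin{proposition}\label{prop:eta}
Under Assumption \ref{as:space}, in each of the cases (i)--(iii), every $x\in\X$ satisfies $\Prob\{|\hat\eta(x)-\eta(x)|>C_1a\}\le10\delta^2$, where $C_1$ is an absolute constant.
\end{proposition}

\begin{proposition}\label{prop:pi}
Let Assumptions \ref{as:shift} and \ref{as:time} hold, and fix $f:\X\to[0,1]$ with $\mu_1(f)-\mu_0(f)\ge\tau/2>0$. With probability at least $1-2\delta/3$ we have $|\hat\pi(f)-\pi_t|\lesssim(b+\sqrt{\lambda(n)})/\tau$.
\end{proposition}

We use two classical inequalities. By \citet{hoeffding}, independent variables $Z_i\in[0,1]$ satisfy $\Prob\{|\sum_iv_i(Z_i-\E Z_i)|>s\}\le2\exp(-2s^2/\|v\|_2^2)$. By Doob's maximal inequality, a non-negative martingale of mean one on a countable index set exceeds $z>0$ somewhere with probability at most $1/z$.

Both estimators are built from clipped ratios, which we control by the following variant of a lemma in \citet{reeveA}.

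\begin{lemma}\label{lem:ratio}
Let $0\le N\le D$ with $D>0$, let $\hat N,\hat D\in\mathbb R$, and put $E:=|\hat N-N|+|\hat D-D|$. If $\hat s\in[0,1]$ equals $[\hat N/\hat D]_0^1$ whenever $\hat D>0$, then $|\hat s-N/D|\le2E/D$.
\end{lemma}
\begin{proof}
If $\hat D\le0$ then $E\ge D$ and the claim is trivial. Otherwise $\hat s$ minimises $|\hat Ds-\hat N|$ over $s\in[0,1]$, so $|D\hat s-N|\le|\hat D\hat s-\hat N|+E\le|\hat DN/D-\hat N|+E\le2E$.
\end{proof}

\section{Coverage of the confidence intervals}

For $x\in\X$, let $\mathcal E_x$ be the event that $l_y(B)\le\mu_y(B)\le u_y(B)$ for both values of $y$ and every closed ball $B$ centred at $x$.

\begin{lemma}\label{lem:cover}
We have $\Prob(\mathcal E_x)\ge1-10\delta^2$.
\end{lemma}
\begin{proof}
Fix $y$, and let $F$ be the empirical distribution function of $n_y$ independent uniform variables $U_i$ on $(0,1)$. It suffices to prove that
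\begin{equation}\label{eq:onesided}
\Prob\bigl\{F(p)-p>\omega_y(1-F(p))\text{ for some }p\in(0,1)\bigr\}\le5\delta^2/2.
\end{equation}
Indeed, applying \eqref{eq:onesided} to the variables $1-U_i$ and taking left limits gives the same bound for the deviation $p-F(p)>\omega_y(F(p))$. The quantile transform carries both bounds over to the distances $\rho(x,X_i^y)$, and we sum over the two signs and the two classes.

For $\theta\in(0,1)$ let
\[
M_\theta(p):=\prod_{i}\Bigl(1-\theta+\frac{\theta}{p}\one\{U_i\le p\}\Bigr).
\]
As $p$ decreases from $1$, the factors are independent non-negative martingales of mean one, so $M_\theta$ is such a martingale too. Let $\Theta$ be the set of powers of two in $(1/(2n_y),1/2]$. By Doob's inequality over rational $p$ and right-continuity, the probability that $M_\theta(p)>e^{2n_y\eps_y}$ for some $p$ and some $\theta\in\Theta$ is at most $\log_2(2n_y)\,\delta^2/(\Log n_y)^2\le5\delta^2/2$. We show that the event in \eqref{eq:onesided} forces this to happen.

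Suppose that $q:=F(p)$ and $d:=q-p$ satisfy $d>\omega_y(1-q)$. Then $z:=3d/8$ satisfies $(1+4\eps_y)z-(2q-1)\eps_y>\psi_y(q)$. Squaring and cancelling a factor $1+4\eps_y$ gives $z^2>\eps_y\sigma^2(q-2z)$, that is,
\begin{equation}\label{eq:ellipse}
\tfrac{9}{64}d^2>\eps_y\,\sigma^2(p+d/4).
\end{equation}
Since $1/n_y<d\le1-p$, some $\theta\in\Theta$ places $v:=p+\theta(1-p)$ in $[p+d/2,\,q)$. For this $\theta$,
\[
\frac{\log M_\theta(p)}{n_y}=q\log\frac vp+(1-q)\log\frac{1-v}{1-p}=\int_p^v\frac{q-s}{\sigma^2(s)}\,ds
\ge\frac{\bigl(\int_p^{p+d/2}\sqrt{q-s}\,ds\bigr)^2}{\int_p^{p+d/2}\sigma^2(s)\,ds},
\]
by Cauchy--Schwarz on $[p,p+d/2]$. The integral in the numerator is $\frac23(1-2^{-3/2})d^{3/2}\ge\frac38d^{3/2}$. By concavity, the denominator is at most $\frac d2\sigma^2(p+d/4)$. Hence the ratio exceeds $2\eps_y$, by \eqref{eq:ellipse}.
\end{proof}

\section{Analysis of the transformed density ratio estimator}

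We first pass from the intervals for $\mu_0(B)$ and $\mu_1(B)$ to the interval for $\bar\eta(B)$.

\begin{lemma}\label{lem:width}
On $\mathcal E_x$, every closed ball $B$ about $x$ with $\mu(B)>0$ satisfies $\eta^-(B)\le\bar\eta(B)\le\eta^+(B)$ and $w(B)\lesssim\sqrt{\eps/\mu(B)}$.
\end{lemma}
\begin{proof}
Write $p_y:=\mu_y(B)$. The first claim follows by rearranging $l_1p_0\le p_1u_0$ and $p_1l_0\le u_1p_0$.

Since $1/n_y\le\eps_y\le\psi_y$, both $l_y$ and $u_y$ lie within $6\psi_y(q)$ of $q:=\hat\mu_y(B)$. Hence every $p\in[l_y,u_y]\cap[0,1]$ satisfies
\begin{equation}\label{eq:psi}
|\psi_y(p)-\psi_y(q)|\le\frac{\eps_y|p-q|}{\psi_y(q)}\le6\eps_y,\qquad\text{and so}\qquad\psi_y(p)\asymp\psi_y(q).
\end{equation}
In particular, $u_y-l_y\lesssim\psi_y(p_y)\lesssim\sqrt{\eps\mu(B)}+\eps$. Applying Lemma \ref{lem:ratio} to $\eta^\pm$, with $N=p_1$ and $D=2\mu(B)$, gives $w\lesssim\sqrt{\eps/\mu(B)}+\eps/\mu(B)$. The second term may be dropped because $w\le1$.
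\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eta}]
We work on $\mathcal E_x$. Almost surely $\mu(B_r)>0$ for all $r\in\mathcal R$. Let $r_*$ be the least $r\ge0$ with $\mu(B_r)\ge\eps/(2a^2)$, which exists because $\eps\le a^2$. Then $w(B_{r_*})\lesssim a$ by Lemma \ref{lem:width}. Moreover, every ball $B_r$ of positive mass with $r\le r_*$ satisfies
\begin{equation}\label{eq:bias}
|\bar\eta(B_r)-\eta(x)|\le L(\eps/a^2)^\gamma\le a .
\end{equation}
This follows from Assumption \ref{as:space} if $r>0$, and the left side vanishes if $r=0$.

Let $r^+$ be the successor of $\hat r$ in $\mathcal R\cup\{\infty\}$. If $r_*<r^+$, then $K\subseteq I(B_{r_*})$. Indeed, $I(B)$ depends only on the sample points in $B$, and if there are none it equals $[-1/2,3/2]$, which contains all the other intervals.

If $r^+\le r_*$, put $B^+:=B_{r^+}$. The interval $I(B^+)$ lies entirely to one side of $K$, so it misses $I(B')$ for one of the balls $B'$ that define $K$. By Lemma \ref{lem:width}, each $I(B)$ contains all points within $w(B)/2$ of $\bar\eta(B)$. Therefore
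\begin{equation}\label{eq:early}
w(B')+w(B^+)\le2|\bar\eta(B')-\bar\eta(B^+)|\le4a.
\end{equation}

In both cases $K\subseteq I(B)$ for a ball $B$ which satisfies \eqref{eq:bias} and has $w(B)\lesssim a$. So every point of $K$ lies within $a+\frac32w(B)\lesssim a$ of $\eta(x)$, which settles case (i). For cases (ii) and (iii), note that $|\etamid(x)-\etaproj(x)|\le w(B_{\hat r})$, and that $w(B_{\hat r})\lesssim a$ by Lemma \ref{lem:mid} in Appendix \ref{app:mid}.
\end{proof}

\section{Analysis of the label probability estimator}

Since $v^k$ has least norm among the solutions of \eqref{eq:reproduce}, we can bound it by exhibiting any other solution.

\begin{lemma}\label{lem:weights}
For $k\ge\bar\beta$ we have $\|v^k\|_2\le2^{\bar\beta}\lfloor k/\bar\beta\rfloor^{-1/2}$, and hence $s_k\lesssim\sqrt{\lambda(k)}$.
\end{lemma}
\begin{proof}
A polynomial $P$ of degree less than $\bar\beta$ has vanishing differences of order $\bar\beta$, for every step $h$. Averaging over $h=1,\ldots,J$, where $J:=\lfloor k/\bar\beta\rfloor$, gives
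\[
P(0)=\sum_{j=1}^{\bar\beta}(-1)^{j-1}\binom{\bar\beta}{j}\,\frac1J\sum_{h=1}^JP(jh).
\]
The weight vector of each inner average has norm $J^{-1/2}$, so this solution of \eqref{eq:reproduce} has norm at most $2^{\bar\beta}J^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pi}]
The claim is trivial unless $b^2\le1/k_0$, in which case $1/m\le\lambda(m)\le b^2\le1/k_0\le\lambda(k_0)$. So there is a largest $k_*\in\{k_0,\ldots,m\}$ with $\lambda(k_*)\ge b^2$. It satisfies
\begin{equation}\label{eq:kstar}
\lambda(k_*)\le2b^2\qquad\text{and}\qquad\tau H(k_*/m)^\beta\le\tau H\{\lambda(m)/b^2\}^\beta\le b.
\end{equation}
The first bound holds because either $k_*=m$ or $\lambda(k_*)\le2\lambda(k_*+1)<2b^2$. The second holds because $k_*b^2\le k_*\lambda(k_*)\le m\lambda(m)$.

Put $D:=\mu_1(f)-\mu_0(f)\in[\tau/2,\tau]$ and $\nu:=\mu_0(f)+\pi_tD$. For $i\le m$ we have $\E f(X_{t-i})=\mu_0(f)+g(i/m)D$. By Taylor's theorem, $g(u)$ is within $Hu^\beta$ of a polynomial of degree less than $\bar\beta$ whose value at $0$ is $\pi_t$. Hence, for $k_0\le k\le k_*$, \eqref{eq:reproduce} and \eqref{eq:kstar} give
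\[
|\E S_k-\nu|\le\|v^k\|_1\,\tau H(k/m)^\beta\le\|v^k\|_2\sqrt k\,b\le\|v^k\|_2\sqrt{k\lambda(k)}\le s_k .
\]
By Hoeffding's inequality, $|S_k-\E S_k|\le s_k$ for all $k$, outside an event of probability at most $\sum_k2\delta/(\pi^2k^2)\le\delta/3$. In that case $|S_k-\nu|\le2s_k$ for $k_0\le k\le k_*$. Thus $\hat k\ge k_*$ and, by Lemma \ref{lem:weights},
\[
|S_{\hat k}-\nu|\le2s_{\hat k}+4s_{k_*}\lesssim\sqrt{\lambda(k_*)}\lesssim b.
\]
Hoeffding's inequality also gives $|\tilde\mu_y(f)-\mu_y(f)|\le2\sqrt{\lambda(n)}$ for both $y$, outside an event of probability at most $4\delta^8\le\delta/3$. Now apply Lemma \ref{lem:ratio} with $N=\nu-\mu_0(f)=\pi_tD$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
We may assume that $C\Delta<1$, since otherwise $G(C\Delta)=1$. Then $\sqrt\eps\le\tau\Delta\le\tau/C$, which together with the hypothesis on $L$ gives $a\le\tau/C$.

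Let $A:=\{x:|\hat\eta(x)-\eta(x)|>C_1a\}$. By Proposition \ref{prop:eta} and Fubini's theorem, $\E\mu(A)\le10\delta^2$. So, by Markov's inequality, $\mu(A)\le30\delta$ with probability at least $1-\delta/3$. Condition on sample points for which this holds. This fixes $\hat\eta$ and $\hat f$, and leaves the law of the remaining data unchanged.

We have $d(\mu_1-\mu_0)=4(\eta-\frac12)\,d\mu$, so $f^*:=\one\{\eta\ge\frac12\}$ satisfies $\mu_1(f^*)-\mu_0(f^*)=\tau$. Hence, for $C$ large enough,
\[
\tau-\{\mu_1(\hat f)-\mu_0(\hat f)\}=4\int_{\{\hat f\ne f^*\}}|\eta-\tfrac12|\,d\mu\le4C_1a+60\delta\le\frac\tau2 .
\]
Proposition \ref{prop:pi} now gives $|\hat\pi-\pi_t|\lesssim\Delta$ with conditional probability at least $1-2\delta/3$. On this event, and for $C$ large enough, $|(\hat\eta+\hat\pi)-(\eta+\pi_t)|<C\Delta$ off $A$. So off $A$ the classifiers $\hat\varphi$ and $\varphi^*_t$ can disagree only where $|\eta+\pi_t-1|<C\Delta$. By Lemma \ref{lem:excess} and Assumption \ref{as:margin},
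\[
R_t(\hat\varphi)-R_t(\varphi^*_t)\le2C\Delta\cdot\frac{G(C\Delta)}{C\Delta}+2\mu(A)\le2G(C\Delta)+C\delta. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem[Baby et al.(2023)]{baby} Baby, D., Garg, S., Yen, T.-C., Balakrishnan, S., Lipton, Z. C. and Wang, Y.-X. (2023). Online label shift: optimal dynamic regret meets practical algorithms. arXiv:2305.19570.
\bibitem[Bai et al.(2022)]{bai} Bai, Y., Zhang, Y.-J., Zhao, P., Sugiyama, M. and Zhou, Z.-H. (2022). Adapting to online label shift with provable guarantees. arXiv:2207.02121.
\bibitem[Bartl and Mendelson(2023)]{bartl} Bartl, D. and Mendelson, S. (2023). On a variance dependent Dvoretzky--Kiefer--Wolfowitz inequality. arXiv:2308.04757.
\bibitem[Blanchard and Vor\'a\v{c}ek(2023)]{blanchard} Blanchard, M. and Vor\'a\v{c}ek, V. (2023). Tight bounds for local Glivenko--Cantelli. arXiv:2308.01896.
\bibitem[Goldenshluger and Nemirovski(1997)]{gn} Goldenshluger, A. and Nemirovski, A. (1997). On spatially adaptive estimation of nonparametric regression. \emph{Math. Methods Statist.}, 6:135--170.
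\bibitem[Hoeffding(1963)]{hoeffding} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30.
\bibitem[Howard et al.(2021)]{howard} Howard, S. R., Ramdas, A., McAuliffe, J. and Sekhon, J. (2021). Time-uniform, nonparametric, nonasymptotic confidence sequences. \emph{Ann. Statist.}, 49:1055--1080.
\bibitem[Kerkyacharian et al.(2001)]{klp} Kerkyacharian, G., Lepski, O. and Picard, D. (2001). Nonlinear estimation in anisotropic multi-index denoising. \emph{Probab. Theory Related Fields}, 121:137--170.
\bibitem[Lecu\'e and Lerasle(2017)]{lecue} Lecu\'e, G. and Lerasle, M. (2017). Learning from MOM's principles: Le Cam's approach. arXiv:1701.01961.
\bibitem[Lepski and Spokoiny(1997)]{lepski} Lepski, O. V. and Spokoiny, V. G. (1997). Optimal pointwise adaptive methods in nonparametric estimation. \emph{Ann. Statist.}, 25:2512--2546.
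\bibitem[Lipton et al.(2018)]{lipton} Lipton, Z. C., Wang, Y.-X. and Smola, A. (2018). Detecting and correcting for label shift with black box predictors. \emph{International Conference on Machine Learning}.
\bibitem[Maity et al.(2022)]{maity} Maity, S., Sun, Y. and Banerjee, M. (2022). Minimax optimal approaches to the label shift problem in non-parametric settings. \emph{J. Mach. Learn. Res.}, 23.
\bibitem[Mazzetto and Upfal(2023)]{mazzetto} Mazzetto, A. and Upfal, E. (2023). An adaptive algorithm for learning with unknown distribution drift. arXiv:2305.02252.
\bibitem[Reeve(2024a)]{reeveA} Reeve, H. W. J. (2024a). An adaptive transfer learning perspective on classification in non-stationary environments. arXiv:2405.18091.
\bibitem[Reeve(2024b)]{reeveB} Reeve, H. W. J. (2024b). A short proof of the Dvoretzky--Kiefer--Wolfowitz--Massart inequality. arXiv:2403.16651.
\bibitem[Saerens et al.(2002)]{saerens} Saerens, M., Latinne, P. and Decaestecker, C. (2002). Adjusting the outputs of a classifier to new a priori probabilities: a simple procedure. \emph{Neural Comput.}, 14:21--41.
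\bibitem[Wu et al.(2021)]{wu} Wu, R., Guo, C., Su, Y. and Weinberger, K. Q. (2021). Online adaptation to label distribution shift. \emph{Advances in Neural Information Processing Systems}, 34.
\end{thebibliography}

\appendix

\section{Technical results on the midpoint estimator}

\subsection{The width of the selected interval}\label{app:mid}

We keep the notation from the proof of Proposition \ref{prop:eta}. The difficulty with the midpoint is that $w(B_r)$ need not decrease with $r$, so \eqref{eq:early} does not by itself bound the width at $\hat r$.

\begin{lemma}\label{lem:mid}
In cases (ii) and (iii), almost surely on $\mathcal E_x$, the ball $B:=B_{\hat r}$ satisfies $w(B)\lesssim a$.
\end{lemma}
\begin{proof}
If $r_*<r^+$, then $B$ contains the same sample points as $B_{\hat r\vee r_*}$, and Lemma \ref{lem:width} applies. Otherwise we have balls $B'\subseteq B\subseteq B^+$ satisfying \eqref{eq:bias} and \eqref{eq:early}. Since $w\le1$, we may assume that $a$, and hence $\eps_y\le a^2$, is smaller than a suitable absolute constant. By symmetry between the classes we may assume that $\eta(x)\le1/2$. Then $\eta^+\le1/2+5a\le2/3$ for both $B'$ and $B^+$, which forces $l_0(B')>0$.

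The function $\psi_y$ is concave and $\frac12$-Lipschitz. So $l_0$, as a function of the empirical mass $q$, is the minimum of $q-1/n_0$ and a convex function vanishing at $0$. It is therefore non-decreasing once positive, and it is $O(1)$-Lipschitz. In particular, $0<l_0(B')\le l_0(B)\le l_0(B^+)$.

Let $W_y:=u_y-(l_y\vee0)$. As $\eps_y$ is small, the definitions show that both $u_y$ and $u_y-l_y$ are at least $\psi_y(\hat\mu_y)$. Together with \eqref{eq:psi}, this gives
\begin{equation}\label{eq:W}
\eps_y\le W_y\asymp\psi_y(p)\qquad\text{for all }p\in[l_y,u_y]\cap[0,1].
\end{equation}
For each of the three balls, the map $s\mapsto s/(1-s)$ sends $\eta^-\le\bar\eta\le\eta^+$ to the odds
\[
\kappa^-:=\frac{l_1\vee0}{u_0}\ \le\ \kappa:=\frac{\mu_1}{\mu_0}\ \le\ \kappa^+:=\frac{u_1}{l_0},
\qquad\text{with}\qquad V:=\kappa^+-\kappa^-=\frac{W_1+\kappa^-W_0}{l_0}.
\]
This map has derivative at least $1$, and at most $9$ on $[0,2/3]$. Hence $w(B)\le V(B)$, while $V(B')\lesssim a$ and $|\kappa(B)-\kappa(B')|\lesssim a$.

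We claim that $l_0(B)\gtrsim\eps_0$. In case (iii) we have $\eps_1\ge a\eps_0$, so $l_0(B')\ge W_1(B')/V(B')\gtrsim\eps_1/a\ge\eps_0$. In case (ii), one of the disjoint intervals $I(B')$ and $I(B^+)$ misses $0$. For that ball $\eta^+<3\eta^-$, so $u_0/l_0\le\kappa^+/\kappa^-\le9$ and $l_0\ge W_0/8\ge\eps_0/8$. Thus $l_0(B^+)\ge\eps_0/8$. Almost surely $B^+$ contains just one more sample point than $B$, so $l_0(B)\ge\eps_0/8-O(1/n_0)$. The claim follows, because $n_0\eps_0\ge\log(1/\delta)$ is large.

Put $p:=\mu_0(B)$ and $p':=\mu_0(B')\le p$. The claim and \eqref{eq:W} give $W_0(B)\lesssim\psi_0(l_0(B))\lesssim l_0(B)$, so $p\asymp l_0(B)$ and $\psi_0(p)\lesssim p$. Also $\kappa^-(B)\le\kappa(B)\le\kappa^-(B')+O(a)$. Therefore
\begin{align*}
V(B)&\lesssim\frac{\psi_1(\kappa(B)p)+\kappa^-(B')\psi_0(p)}{p}+a
\le\frac{\psi_1(\kappa(B)p')+\kappa^-(B')\psi_0(p')}{p'}+a\\
&\lesssim\frac{\psi_1(\kappa(B')p')+\kappa^-(B')\psi_0(p')}{p'}+a\lesssim V(B')+a\lesssim a .
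\end{align*}
The second step uses the concavity and positivity of $\psi_y$, the third its Lipschitz property, and the fourth \eqref{eq:W} together with $l_0(B')\le p'$.
\end{proof}

\subsection{A counterexample}\label{app:counter}

We now arrange for the claim $l_0(B)\gtrsim\eps_0$ to fail.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $n=n_0$ large, and then $n_1$ large in terms of $n$. Asymptotic notation refers to $n\to\infty$ with $\bar\beta$ and $C$ fixed. Let $j:=\lceil4\log n\rceil$ and $\X:=\{0,1,2,5\}\subset\mathbb R$, with
\[
\begin{array}{c|cccc}
x&0&1&2&5\\\hline
\mu_0&j/n&1/n&1-(j+1)/n&0\\
\mu_1&0&n^{-2}&0&1-n^{-2}\\
\eta&0&1/(n+1)&0&1
\end{array}
\]
so that $\tau=1-n^{-2}$. Take $\pi_\ell\equiv7/8$, $m=t=n$ and $H=0$. Since $|\eta-1/8|\ge1/16$, Assumption \ref{as:margin} holds with $G(\zeta)=1\wedge(16\zeta)^4$. Assumption \ref{as:space} holds with $\gamma=1$ and $L=4$. Indeed, if $5\notin B_r(x)$, then the bias is at most $1/n$ and $\mu(B_r^\circ(x))\ge1/(2n)$. If $5\in B_r(x)$, then $B^\circ_r(x)$ contains $2$ or $5$ and has mass at least $1/4$.

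Next we choose $\delta$. When $\delta=n^{-s}$, the value of $l_0$ at empirical mass $j/n$ is
\[
\Bigl\{4-\tfrac83\bigl(\sqrt{4s+s^2}-s\bigr)+o(1)\Bigr\}\frac{\log n}{n}.
\]
The constant in braces is positive for $s=2$ and negative for $s=3$. By continuity, some $\delta\in(n^{-3},n^{-2})$ makes this value exactly $n^{-2}$. With this $\delta$, all the hypotheses hold for large $n$. Also $\Delta=O((\log n/n)^{1/3})$, so $2G(C\Delta)+C\delta=o(1/n)$.

Consider the event that exactly $j$ of the class-$0$ sample points equal $0$ and none equals $1$. Its probability is
\[
\binom nj\Bigl(\frac jn\Bigr)^j\Bigl(1-\frac{j+1}n\Bigr)^{n-j}\sim\frac{j^je^{-j-1}}{j!}\asymp j^{-1/2}.
\]
Condition on this event and let $n_1\to\infty$. Almost surely, $l_1(B)$ and $u_1(B)$ tend to $\mu_1(B)$ for every ball $B$, and eventually $\mathcal R=\{0,1,2,5\}$ at $x=0$. The first three balls about $0$ behave as follows.
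\begin{itemize}
\item For $\{0\}$ we have $l_0=n^{-2}$ and $u_1\to0$. So $I$ contains $0$ and shrinks to $\{0\}$.
\item For $\{0,1\}$ we have $l_0=n^{-2}$ and $u_1\to n^{-2}$. So $\eta^+\to1/2$, while the limit of $\eta^-$ lies in $(0,1/n)$. Eventually $0\in I$ and $c\ge1/4$.
\item For $\{0,1,2\}$, the limits of $\eta^-$ and $\eta^+$ are both $(1+o(1))n^{-2}$. So $I$ converges to an interval which misses $0$.
\end{itemize}
Thus eventually $\hat r=1$ and $\etamid(0)\ge1/4$.

For every ball about $2$ or $5$, the limiting interval $I$ lies within $o(1)$ of $\bar\eta$. This value is $1/2+o(1)$ if the ball contains both points, and within $o(1)$ of $\eta$ at the centre otherwise. So the selected ball does not contain both points, and eventually $\hat f(2)=0$ and $\hat f(5)=1$. Hence $\mu_1(\hat f)-\mu_0(\hat f)\ge\tau/2$, and Proposition \ref{prop:pi} gives $\hat\pi=7/8+o(1)$ with conditional probability at least $1-\delta$.

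For $n_1$ large enough, it follows that $\hat\varphi(0)=1$ with probability at least a constant multiple of $j^{-1/2}$, which exceeds $\delta$. Since $\varphi^*_t(0)=0$, Lemma \ref{lem:excess} shows that the excess error is then at least $j/(8n)$. This contradicts \eqref{eq:main}.
\end{proof}

\end{document}
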